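# Detail-free peer prediction beyond full rank: exact truthfulness and optimal numbers of tasks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shnayder, Agarwal, Frongillo and Parkes showed that, with $n$ signals and an unknown prior, $O(n^3\log(1/\delta)/\varepsilon^2)$ tasks make truth-telling optimal up to an additive error $\varepsilon$. Later general-purpose mechanisms with a fixed number of tasks either keep an additive error or pay nothing in expectation unless the prior has full rank. We give a prior-independent mechanism that is exactly strongly truthful at every stochastically relevant prior, once the number of tasks passes an explicit finite threshold. We also determine the optimal number of tasks for three guarantees: exact truthfulness, relative error $\varepsilon$, and additive error $\varepsilon$ against the Correlated Agreement payoff. For the last, the answer is $\Theta(n/\varepsilon)$.

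## 1. Introduction

### 1.1 Model

Two risk-neutral agents answer $m$ tasks. On each task they receive signals in $[n]$ with joint law $P$, the *prior*, independently across tasks. A strategy is a row-stochastic $n\times n$ matrix, applied independently to each task. Under strategies $F,G$, the report pairs are i.i.d. with law $Q=F^\top PG$.

A strategy is *uninformed* if its rows are equal. The report laws obtainable when some agent is uninformed are exactly the product laws.

A mechanism pays a function of the $m$ report pairs. Its expected payment $U(Q)$ is a polynomial of degree at most $m$ in the entries of $Q$. Conversely, every such polynomial is an expected payment, because a monomial is the expectation of a product of indicators on distinct tasks. We therefore identify a mechanism with $U$. Our mechanisms pay both agents equally. Our lower bounds apply to either agent's payment separately.

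For a law $Q$ with marginals $p,q$, put

$$\Delta(Q)=Q-pq^\top,\qquad \mathrm{CA}(Q)=\tfrac12\sum_{i,j}|\Delta_{ij}|,\qquad \chi(Q)=\sum_{i,j}\frac{\Delta_{ij}^2}{p_iq_j},$$

with $0/0=0$. Since $\Delta(F^\top PG)=F^\top\Delta(P)G$, strategies cannot increase $\mathrm{CA}$. We consider three guarantees.

* **Exact.** $U$ is *strongly truthful* at $P$ if $U(F^\top PG)\le U(P)$ for all $F,G$, with equality only if both are permutations. This is the convention of [3]. One cannot also require the two permutations to agree, as [1] does, on a class of priors closed under relabelling one agent's signals.

* **Relative.** $U$ is *$(1+\varepsilon)$-informed truthful* at $P$ if, for all $F,G$ and all product laws $Q_0$,
$$U(P)>U(Q_0),\qquad U(F^\top PG)-U(P)\le\varepsilon\,\bigl(U(P)-U(Q_0)\bigr).$$
That is, manipulation gains at most an $\varepsilon$ fraction of the reward for effort. The case $\varepsilon=0$ is the *informed truthfulness* of [1].

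* **Additive.** $U$ *$\varepsilon$-emulates CA* if $\mathrm{CA}-\varepsilon\le U\le \mathrm{CA}$ everywhere, $U=0$ on product laws, and $U>0$ on all other laws. Then, at every prior, no strategy profile beats truth-telling by more than $\varepsilon$.

Let $\mathcal P_\eta$ be the set of non-product priors whose marginal probabilities are all at least $\eta$. Thus $\mathcal P_0$ contains every non-product prior.

For a non-product prior with positive marginals, let $\gamma(P)$ be the smallest fraction of $\chi(P)$ that is lost when one agent merges two of her signals. By (2) below, $\gamma(P)>0$ exactly when $P$ is *stochastically relevant*, meaning that distinct signals induce distinct beliefs about the peer's signal. Put
$$\mathcal P_{\eta,\gamma}=\{P\in\mathcal P_\eta:\gamma(P)\ge\gamma\}.$$

Throughout, $c$ and $C$ denote positive absolute constants that may change from line to line.

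### 1.2 Previous results

Shnayder et al. [1] introduced the Correlated Agreement mechanism. Given the signs of $\Delta(P)$, it is informed truthful and pays truthful agents $\mathrm{CA}(P)$. Their detail-free version comes within $\varepsilon$ of this payoff with probability $1-\delta$, using $O(n^3\log(1/\delta)/\varepsilon^2)$ tasks. Its analysis goes through learning $P$ in $\ell_1$, which needs order $n^2/\varepsilon^2$ samples.

Kong and Schoenebeck [2] pay $f$-mutual informations, such as $\chi$, using infinitely many tasks. Schoenebeck and Yu [3] obtain strong truthfulness for stochastically relevant priors with finitely many tasks, but only up to an additive error.

Kong's determinant mechanism [4], $U=(\det Q)^2$, is exact with $2n$ tasks. It gives no incentive at a singular prior. For example, it fails whenever $n\ge3$ and the signals are independent given a binary state.

Kong [5] recently proved that a polynomial that vanishes on product laws and satisfies $U(F^\top P)\le U(P)$ for all $F,P$ is divisible by $(\det P)^2$ on the simplex. So $2n$ tasks are necessary for that guarantee, and for $n\ge3$ no finite-task mechanism is informed truthful on all of $\mathcal P_0$.

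Aznag et al. [6] classify the binary case with up to five tasks, and give estimators that use an unbounded random number of tasks. Robertson [7] obtains unbiased Pearson scores in a different model, where a worker can be replicated.

### 1.3 New results

**Theorem 1 (exact truthfulness).** Let $\eta>0$ and $0<\gamma\le1/2$.

(a) There is a mechanism with $O(\eta^{-1/2}\log(1/\gamma))$ tasks that is strongly truthful on $\mathcal P_{\eta,\gamma}$.

(b) There is an explicit mechanism $W_m$, with no parameter other than $m$ and with payments in $[-m^2,m^2]$, that is strongly truthful on $\mathcal P_{\eta,\gamma}$ whenever $m\ge C\eta^{-1}\log(1/\gamma)$. In particular, at every stochastically relevant prior, $W_m$ is strongly truthful for all large $m$.

(c) If $n\ge4$, $\eta\le c/n$ and $\gamma\le\eta^C$, then every mechanism that is informed truthful on $\mathcal P_{\eta,\gamma}$ uses $\Omega(\eta^{-1/2}\log(1/\gamma))$ tasks.

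This removes both the error term of [1, 3] and the rank assumption of [4]. When $\eta=\Theta(1/n)$ and $\gamma=n^{-O(1)}$, part (a) uses $O(\sqrt n\log n)$ tasks, against $2n$ in [4]. There is no conflict with [5], which requires truthfulness at every prior simultaneously.

**Theorem 2 (relative error).** Let $\eta\ge0$ and $0<\varepsilon\le1/2$. The least number $m^*$ of tasks that allows $(1+\varepsilon)$-informed truthfulness on $\mathcal P_\eta$ satisfies
$$m^*\le\min\{C\eta^{-1/2}\log(1/\varepsilon),\ e^{Cn^2/\varepsilon}\}.$$
If $n\ge4$, $\eta\le c/n$ and $\varepsilon\le c$, then also
$$m^*\ge\min\{c\,\eta^{-1/2}\log(1/\varepsilon),\ e^{c/\varepsilon}\}.$$

So the impossibility in [5] disappears under any factor $1+\varepsilon$. For fixed $n\ge4$, the best relative error achievable with $m$ tasks at all non-product priors simultaneously is $\Theta(1/\log m)$.

**Theorem 3 (additive error).** For every $n\ge2$ and $\varepsilon>0$, some mechanism with at most $36n/\varepsilon+8$ tasks $\varepsilon$-emulates CA. For $\varepsilon\le c$, every such mechanism uses $\Omega(n/\varepsilon)$ tasks.

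All three lower bounds hold even if the guarantee is required only at symmetric priors, as in the model of [1].

**Scope.** As in [3–6], each agent uses the same strategy on every task. Strategies that depend on the whole signal vector [8] are not covered.

The mechanisms attaining the optimal task counts may have very large realized payments. Theorems 1 and 2 are unaffected by rescaling payments into $[0,1]$, although the expected reward then shrinks. Theorem 3 is not scale-free: it gives up the bounded payments of [1] in exchange for fewer tasks.

We do not settle the lower bounds of Theorems 1 and 2 for $n=3$, or the dependence on $n$ in the exponent of Theorem 2.

## 2. Truncated Pearson mechanisms

Following [2], we would like to pay $\chi$. We replace its denominators by polynomials, as is common in the estimation of functionals [9]. The main issue is that the resulting error must be small *in proportion to the size of the deviation*.

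Call a polynomial $R$ an *$(\eta,\rho)$-cutoff* if $R(0)=1$, $0\le R\le1$ on $[0,1]$, and
$$R(x)\le\rho,\qquad x|R'(x)|\le\rho\qquad\text{for }x\in[\eta/2,1].$$
Then $w(x)=(1-R(x))/x$ is a polynomial. Define
$$U_R(Q)=\sum_{i,j}\Delta_{ij}(Q)^2\,w(p_i)\,w(q_j).$$
This has degree at most $2\deg R+2$ and vanishes on product laws.

**Proposition 4.** Let $R$ be an $(\eta,\rho)$-cutoff, with $\eta>0$.

(i) If $\rho\le\varepsilon/4$ and $\varepsilon\le1$, then $U_R$ is $(1+\varepsilon)$-informed truthful on $\mathcal P_\eta$.

(ii) If $\rho<\gamma/40$, then $U_R$ is strongly truthful on $\mathcal P_{\eta,\gamma}$.

*Proof.* Let $P\in\mathcal P_\eta$ have marginals $p,q$, and let $Q=F^\top PG$ have marginals $p',q'$. Put
$$M_{ij}=\frac{\Delta_{ij}(P)}{\sqrt{p_iq_j}},\qquad e_{ij}=1-(1-R(p_i))(1-R(q_j)),$$
and define $M',e'$ in the same way from $Q$. Write $\chi=\chi(P)=\|M\|_F^2$. The truncation errors satisfy
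$$E:=\chi-U_R(P)=\sum M_{ij}^2e_{ij}\le2\rho\chi,\qquad E':=\chi(Q)-U_R(Q)=\sum (M'_{ij})^2e'_{ij}\ge0. \tag{1}$$

Let $\tilde F_{ir}=p_iF_{ir}/p'_r$ be the posterior probability of signal $i$ given report $r$, taken as zero if $p'_r=0$. Let $A_{ir}=(F_{ir}\tilde F_{ir})^{1/2}$, and define $B$ likewise from $G$. Then $M'=A^\top MB$.

We use the following consequence of Cauchy–Schwarz. If the nonnegative matrix $a$ has row sums at most $\alpha$, and the nonnegative matrix $b$ has column sums at most $\beta$, then $(\sqrt{a_{ir}b_{ir}})$ has operator norm at most $\sqrt{\alpha\beta}$. Hence $\|A\|,\|B\|\le1$, and
$$\chi(Q)\le\min\{\chi(F^\top P),\chi(PG)\}\le\chi.$$
By (1), $U_R(Q)\le\chi\le U_R(P)/(1-2\rho)$. This proves (i).

*The loss from deviating.* Let $K_i$ be row $i$ of $M$ divided by $\sqrt{p_i}$, so that $\chi=\sum_ip_i|K_i|^2$. The corresponding vectors for $F^\top P$ are $\sum_i\tilde F_{ir}K_i$. The variance identity gives
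$$\chi-\chi(F^\top P)=\sum_rp'_r\sum_{i<l}\tilde F_{ir}\tilde F_{lr}|K_i-K_l|^2. \tag{2}$$
In particular, merging $i$ and $l$ loses $\frac{p_ip_l}{p_i+p_l}|K_i-K_l|^2$. So $\gamma(P)\ge\gamma$ implies $|K_i-K_l|^2\ge\gamma\chi\,(1/p_i+1/p_l)$. Substituting in (2),
$$\chi-\chi(F^\top P)\ge\gamma\chi D_F,\qquad D_F:=\sum_{i,r}F_{ir}(1-\tilde F_{ir}).$$
The same holds for $G$. With $D=\max(D_F,D_G)$, we obtain
$$\chi-\chi(Q)\ge\gamma\chi D. \tag{3}$$

*The gain from truncation.* We claim that $E-E'\le40\rho\chi D$. For $D>1/4$ this follows from (1), so assume $D\le1/4$.

For each $i$ we have $\sum_rF_{ir}\tilde F_{ir}\ge1-D$, so some report $r(i)$ has $\tilde F_{i,r(i)}\ge1-D>1/2$. Columns of $\tilde F$ sum to at most one, so $r(\cdot)$ is a permutation. Relabelling reports changes neither $E'$ nor $D$, so assume $r(i)=i$, and likewise for $G$.

Each column of $\tilde F$ now has off-diagonal sum at most $D$. The definition of $D_F$ then gives $\sum_i\sum_{r\ne i}F_{ir}\le2D$. In particular, $D=0$ only if both strategies are permutations.

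The diagonal entries of $A$ lie in $[1-2D,1]$, and its off-diagonal part has norm at most $\sqrt2D$. So $\|A-I\|\le4D$, and similarly $\|B-I\|\le4D$. Therefore
$$\|M'-M\|_F\le8D\sqrt\chi,\qquad \sum_{i,j}|(M'_{ij})^2-M_{ij}^2|\le16D\chi.$$

Also $p'_i/p_i=F_{ii}/\tilde F_{ii}\in[1-2D,(1-D)^{-1}]$. Thus $p'_i\ge\eta/2$ and $|\log(p'_i/p_i)|\le4D$, and likewise for $q'$. The cutoff conditions give $e'_{ij}\le2\rho$ and $|e_{ij}-e'_{ij}|\le8\rho D$. Hence
$$E-E'\le8\rho D\chi+32\rho D\chi,$$
which proves the claim.

Combining the claim with (3) gives $U_R(P)-U_R(Q)\ge(\gamma-40\rho)\chi D$. This proves (ii). ∎

**Proof of Theorem 1(a) and the first upper bound in Theorem 2.** Let $N=\lceil\sqrt{8/\eta}\rceil$, let $T_N$ be the Chebyshev polynomial, and put
$$f(x)=\frac{1-T_N(1-2x)}{2N^2x},\qquad\text{so that}\qquad f(\sin^2\theta)=\frac{\sin^2N\theta}{N^2\sin^2\theta}.$$
Then $f(0)=1$ and $0\le f\le1$ on $[0,1]$, and $f\le1/4$ on $[\eta/2,1]$. Since $(xf)'=T_N'(1-2x)/N^2\in[-1,1]$, we also have $|xf'|\le2$.

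So $R=f^\ell$ is a cutoff with $\rho=2\ell\,4^{1-\ell}\le8\cdot2^{-\ell}$, and its degree is less than $N\ell$. Apply Proposition 4 with $\ell=O(\log(1/\gamma))$ or $\ell=O(\log(1/\varepsilon))$. ∎

**Proof of Theorem 1(b).** Let $d=\lfloor m/2\rfloor-1\ge2$ and $R(x)=(1-x)^d$. Then $R(x)\le e^{-dx}$ and $x|R'(x)|\le dx\,e^{-dx/2}\le2e^{-dx/4}$. So for every $\eta$, $R$ is an $(\eta,2e^{-d\eta/8})$-cutoff, and Proposition 4 applies.

We implement $W_m=U_R$ as follows. Write $(x_t,y_t)$ for the reports on task $t$. Set aside tasks 1–4 and two further disjoint blocks of $d-1$ tasks. Let $a_i$ be the position of agent 1's first report of $i$ in the first block, or $d$ if there is none. Define $b_j$ in the same way from agent 2 and the second block. Pay
$$S(x_1,y_1)-S(x_1,y_2),\qquad\text{where}\quad S(i,j)=a_ib_j\,\mathbf 1[x_3=i]\bigl(\mathbf 1[y_3=j]-\mathbf 1[y_4=j]\bigr).$$
Since $\mathbb E a_i=\sum_{t=0}^{d-1}(1-p_i)^t=w(p_i)$, independence shows that the expected payment is $U_R$. The payment has absolute value at most $2d^2\le m^2$. ∎

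Thus $W_m$ is the bonus-minus-penalty rule of [1], with a score matrix weighted by waiting times.

## 3. One mechanism for all priors

**Lemma 5.** For $N\ge1$ and $0<\varepsilon\le1/2$, there is a real homogeneous polynomial $\Phi$ on $\mathbb R^N$, of degree $k$ with $2\le k\le e^{CN/\varepsilon}$, such that
$$\bigl|\Phi(x)-\|x\|_1^k\bigr|\le\varepsilon\|x\|_1^k\qquad\text{for all }x.$$

This gives the second upper bound in Theorem 2. Take $N=n^2$, accuracy $\varepsilon/3$, and $U(Q)=\Phi(\Delta(Q))$. Then $U$ has degree at most $2k$, vanishes on product laws, and is positive elsewhere. Since strategies cannot increase $\|\Delta\|_1$,
$$U(F^\top PG)\le\frac{1+\varepsilon/3}{1-\varepsilon/3}\,U(P)\le(1+\varepsilon)U(P).$$

Without the degree bound, Lemma 5 follows from Varjú's theorem on homogeneous approximation on polytopes [11]. Step 1 below is a complex version of the known logarithmic approximation rate for the weight $e^{-|x|}$ [12]; the generating function is of the kind used in [13]. Step 2 is analytic de-Poissonization [14].

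*Proof.* **Step 1: one variable.** Let $\Omega\ge8N$ and $\theta_0=\Omega^{-2}$. We construct an even entire function $g$, real on $\mathbb R$, with
$$|g(z)e^{-z}-1|\le5/\Omega\quad\text{on the closed sector }|\arg z|\le\theta_0, \tag{4}$$
$$|g(z)|\le Ke^{\max(|\operatorname{Re}z|,\,|z|/2)}\quad\text{on }\mathbb C,\qquad\text{where }1\le\log K\le e^{C\Omega}. \tag{5}$$

The map $\omega(\zeta)=\frac2\pi\operatorname{artanh}\zeta$ sends the unit disc onto the strip $|\operatorname{Im}\omega|<1/2$. Expand
$$e^{iz\omega(\zeta)}=\sum_{j\ge0}M_j(z)\zeta^j.$$
Each $M_j$ is a polynomial of degree at most $j$. For even $j$, it is even and has real coefficients.

Put $r_1=\tanh(\pi\Omega/2)$ and $r_2=\tanh(\pi\Omega)$. On $|\zeta|=r_2$ we have $|\omega(\zeta)|\le2\Omega$. So for $z=s+iy$, Cauchy's estimate gives
$$|M_j(z)|\le r_2^{-j}e^{|s|/2+2\Omega|y|}.$$
Since $1-r_1/r_2\ge e^{-\pi\Omega}$, the choice $J=\lceil e^{2\pi\Omega}\rceil$ gives $\sum_{j>J}(r_1/r_2)^j\le1/\Omega$. Define
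$$\varphi(z)=\int_{-\Omega}^{\Omega}\frac{e^{izv}\,dv}{\pi(1+v^2)},\qquad \Pi(z)=\sum_{j\le J}M_j(z)\int_{-\Omega}^{\Omega}\frac{\tanh^j(\pi v/2)\,dv}{\pi(1+v^2)}.$$
The terms with odd $j$ vanish, so $\Pi$ is an even real polynomial. Moreover,
$$|\Pi(z)-\varphi(z)|\le\Omega^{-1}e^{|s|/2+2\Omega|y|}. \tag{6}$$

Set $g(z)=e^z+e^{-z}-\Pi(z)$. In the sector we have $s\ge0$ and $|y|\le2s/\Omega^2$, and the following bounds hold:

* $|\Pi(z)-\varphi(z)|\le e^s/\Omega$, by (6).
* $|\varphi(z)-\varphi(s)|\le e^{2s/\Omega}-1\le2e^s/\Omega$.
* $|\varphi(s)-e^{-s}|\le1/\Omega$, because the Cauchy density has Fourier transform $e^{-|s|}$.
* $|e^{-s}-e^{-z}|\le|y|\le e^s/\Omega$.

Adding them proves (4). By (6), $|\Pi|\le e^{3\Omega}$ on the unit disc. Hence
$$|\Pi(z)|\le e^{3\Omega}\max(1,|z|)^J\le e^{3\Omega}(2J)^Je^{|z|/2},$$
which proves (5).

**Step 2: homogenization.** For even $k$, let $\Phi(x)$ be $k!/2$ times the coefficient of $z^k$ in $\prod_{l=1}^Ng(zx_l)$. This polynomial is homogeneous of degree $k$ and even in each variable. It therefore suffices to consider $x\ge0$ with $\sum_lx_l=1$.

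By Cauchy's formula and evenness,
$$\Phi(x)=\frac{k!}{2\pi k^k}\int_{-\pi/2}^{\pi/2}\prod_lg(ke^{i\theta}x_l)\,e^{-ik\theta}d\theta,\qquad 1=\frac{k!}{2\pi k^k}\int_{-\pi}^{\pi}e^{ke^{i\theta}}e^{-ik\theta}d\theta.$$
For $|\theta|\le\theta_0$, (4) shows that the integrands differ by at most $(10N/\Omega)e^{k\cos\theta}$. On the rest of their ranges, both have modulus at most $K^Ne^{k\cos\theta_0}$, by (5). Using $k!\le3\sqrt k(k/e)^k$ and $\cos\theta\le1-\theta^2/5$, we get
$$|\Phi(x)-1|\le CN/\Omega+C\sqrt k\,K^Ne^{-k/(5\Omega^4)}.$$

Let $k$ be the least even integer with $\sqrt k\ge10\,\Omega^4N\log K$. Then $k\le e^{C\Omega}$, and the last term is at most $C\sqrt k\,e^{-\sqrt k}\le C/\Omega$. Finally, take $\Omega$ to be a large constant multiple of $N/\varepsilon$. ∎

## 4. Lower bounds for Theorems 1 and 2

Throughout this section, $n\ge4$ and $0<\eta\le c/n$. We use three classical facts; see, for example, [15].

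* **Growth inequality** (Bernstein's ellipse inequality). Let $0<a\le b/2$ and $r\ge a$. A complex polynomial of degree at most $d$ that is bounded by $1$ on $[a,b]$ is bounded by $e^{Cd\sqrt{r/b}}$ on the disc $|z|\le r$.
* **Markov's inequality.** A polynomial of degree at most $d$ that is bounded by $1$ on an interval of length $l$ has derivative bounded by $2d^2/l$ there.
* **Bernstein's and Jackson's theorems.** Let $E_D$ denote the error of best uniform approximation on $[-1,1]$ by polynomials of degree at most $D$. Then $E_D(|s|)\ge c/D$. If $f'$ is $1$-Lipschitz, then $E_D(f)\le C/D^2$.

### 4.1 Reduction to weakly correlated priors

An *experiment* is a pair $(p,\delta)$, where $p$ is a probability vector on $[n]$ and $\delta\in\mathbb R^n$ has sum zero. It is *admissible* if $\min_ip_i\ge\eta$. Its *garblings* are the pairs $(F^\top p,F^\top\delta)$ with $F$ a strategy.

For an admissible experiment with $\delta\ne0$ and small $t>0$, the matrix
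$$P_t(p,\delta)=pp^\top+t\,\delta\delta^\top$$
is a symmetric prior in $\mathcal P_\eta$. If both agents play $F$, the report law is $P_t(F^\top p,F^\top\delta)$.

Suppose $U$ uses $m$ tasks and is $(1+\varepsilon)$-informed truthful at these priors. Let $u_0$ be the maximum of $U$ over product laws, and expand
$$U(P_t(p,\delta))-u_0=\sum_{j=0}^m t^jh_j(p,\delta).$$
We regard the $h_j$ as polynomials on the affine space $\sum p_i=1$, $\sum\delta_i=0$.

For admissible $p$, we have $h_0\le0$ by the definition of $u_0$, and $h_0\ge0$ by letting $t\downarrow0$. The admissible set has nonempty interior, so $h_0\equiv0$. Since $U(P_t)>u_0$, some $h_j$ is not identically zero. Let $h$ be the first such coefficient.

Then $h$ has total degree at most $2m$ and is homogeneous in $\delta$, of some degree $k$ with $2\le k\le2m$. Dividing the incentive inequalities by $t^{k/2}$ and letting $t\downarrow0$ gives the following property.

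> **(M)** On admissible experiments, $h\ge0$, and $h(p',\delta')\le(1+\varepsilon)h(p,\delta)$ whenever $(p',\delta')$ is a garbling of $(p,\delta)$.

**Proposition 6.** Let $h\not\equiv0$ have total degree at most $2m$, be homogeneous of degree $k\ge2$ in $\delta$, and satisfy (M) with $0<\varepsilon\le1$. Put $L=1+m\sqrt\eta$. Then
$$\varepsilon\ge\min\{e^{-CL},\ c/\log(2m)\}.$$

Solving for $m$ gives the lower bound in Theorem 2 for $\eta>0$. The case $\eta=0$ follows by letting $\eta\downarrow0$. We prove Proposition 6 in Sections 4.2–4.4.

### 4.2 Comparison with a standard experiment

For $\delta_1+\delta_2+\delta_3=0$, write $H(a_1,a_2,a_3;\delta_1,\delta_2,\delta_3)$ for the value of $h$ at
$$p=\Bigl(a_1,a_2,a_3,\tfrac{1-a_1-a_2-a_3}{n-3},\dots,\tfrac{1-a_1-a_2-a_3}{n-3}\Bigr),\qquad\delta=(\delta_1,\delta_2,\delta_3,0,\dots,0).$$
This experiment is admissible when all $a_i\in[\eta,1/4]$. Put $u(A)=H(A,A,\eta;1,-1,0)$.

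**Lemma 7.** Let $(p,\delta)$ be admissible, $A\in[\eta,1/4]$ and $\lambda>0$.

(a) If $\frac12\|\delta\|_1\le\lambda$ and $A|\delta_r|\le\lambda p_r$ for all $r$, then $h(p,\delta)\le(1+\varepsilon)\lambda^ku(A)$.

(b) If disjoint sets $S_+,S_-$ satisfy $p(S_\pm)\le A$ and $\delta(S_\pm)=\pm\lambda$, then $h(p,\delta)\ge\lambda^ku(A)/(1+\varepsilon)$.

*Proof.* Let $\mathcal E$ be the experiment $(A,A,\eta;\lambda,-\lambda,0)$. The value of $h$ at $\mathcal E$ is $\lambda^ku(A)$.

For (a), garble $\mathcal E$ as follows. Send signal 1 to $r$ with probability $(\delta_r)_+/\lambda$, and signal 2 to $r$ with probability $(-\delta_r)_+/\lambda$. In every remaining case, draw $r$ with probability proportional to $p_r-A|\delta_r|/\lambda$. The remaining cases carry total $\delta$-mass zero, so the result is $(p,\delta)$.

For (b), garble $(p,\delta)$ by sending $S_+$ to signal 1 and $S_-$ to signal 2. The other signals have total $\delta$-mass zero. Pool them and distribute the pool so as to obtain the marginal of $\mathcal E$. The result is $\mathcal E$.

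Both claims now follow from (M). ∎

Since $h\not\equiv0$, part (a) with large $\lambda$ shows that $u(A)>0$. Part (a) also gives $u(A')\le2u(A)$ for $A'\in[A,1/4]$. So for $A\le1/8$, the growth inequality yields $u(\eta)\le2e^{Cm\sqrt A}u(A)$.

Applying (a) once more, with $\eta$ in place of $A$ and $\lambda=\frac12\|\delta\|_1$, we obtain
$$0\le h(p,\delta)\le4e^{CL\sqrt{A/\eta}}\bigl(\tfrac12\|\delta\|_1\bigr)^ku(A) \tag{7}$$
for every admissible $(p,\delta)$ and every $A\in[\eta,1/8]$.

### 4.3 Large $k$

Assume $k\ge C_1L^8$, where $C_1$ is a large constant. We show that $h$ must approximate a function with a corner, and deduce $\varepsilon\ge c/\log k$.

Let $J=\lfloor\sqrt k\rfloor$. Since $\eta\le4L^2/k^2$, we have $2J\eta\le1/8$. By (7), $u(J\eta)/u(2J\eta)\le e^{CL\sqrt J}$. This ratio is a product of $J$ ratios of consecutive values $u(j\eta)$. So some $A=j\eta$ with $J\le j<2J$ satisfies
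$$u(A)\le e^\kappa u(A+\eta),\qquad \kappa=CL/\sqrt J\le Ck^{-1/8}.$$

Define a polynomial $g$ of degree at most $k$, and a function $\phi$, by
$$g(s)=\frac{H(A,A,\eta;\,1,\,-1-s/k,\,s/k)}{u(A)},\qquad\phi(s)=(1+s_+/k)^k.$$

Let $|s|\le\sqrt k/2$ and $\lambda=1+s_+/k$. Lemma 7(a) applies with $A$, because $j|s|/k\le1$. Lemma 7(b) applies with $A+\eta$: group signal 3 with signal 1 if $s\ge0$, and with signal 2 otherwise. Thus
$$\frac{e^{-\kappa}}{1+\varepsilon}\,\phi(s)\le g(s)\le(1+\varepsilon)\phi(s)\qquad(|s|\le\sqrt k/2). \tag{8}$$

For $|s|\ge\sqrt k/2$, (7) gives $|g(s)|\le e^{Ck^{3/8}}(1+|s|/k)^k$, while $(1+|s|/k)^k\ge e^{\sqrt k/4}$. For large $C_1$, this and (8) imply
$$|g(s)|\le2(1+|s|/k)^{2k}\qquad\text{for all real }s.$$

The Poisson inequality for $\log|g|$ in a half-plane now gives, for $|x+iy|\le2$,
$$\log|g(x+iy)|\le\int_{\mathbb R}\frac{\log|g(x+yv)|}{\pi(1+v^2)}\,dv\le\log2+\int_{\mathbb R}\frac{2k\log\bigl(1+(2+2|v|)/k\bigr)}{\pi(1+v^2)}\,dv\le C\log k.$$
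In the last integral, the range $|v|\le k$ contributes $O(\log k)$ and the rest contributes $O(1)$.

So $|g|\le k^C$ on the disc of radius 2. Its Taylor polynomial of a suitable degree $D=\Theta(\log k)$ therefore approximates it within $1/k$ on $[-1,1]$. By (8),
$$E_D(\phi)\le C(\varepsilon+\kappa)+1/k.$$

On the other hand, $\phi(s)-|s|/2$ has an $e$-Lipschitz derivative on $[-1,1]$. Bernstein's and Jackson's theorems give $E_D(\phi)\ge c/D-C/D^2$. For large $C_1$, these two bounds imply $\varepsilon\ge c/\log k\ge c/\log(2m)$.

### 4.4 Small $k$

We show that, for every $k$,
$$\sqrt\varepsilon\ge c\,k^{-6}e^{-CL}. \tag{9}$$
For $k<C_1L^8$ this gives $\varepsilon\ge e^{-CL}$, completing the proof of Proposition 6. The argument is a quantitative version of Kong's split-and-merge argument [5]. Her argument uses a signal of probability zero, which we can reach only by extrapolation.

Let $\nu_0$ be a large constant, chosen below. We may assume $\eta\le1/(8\nu_0)$. Put
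$$\nu=\min\{\nu_0k^2,\ 1/(8\eta)\},\qquad A=\nu\eta.$$
Then $\nu\ge\nu_0$, $A\le1/8$ and $k\le6L\sqrt\nu$. Define
$$f_1(x,\tau)=\frac{H(A(1-x),A,Ax;\,1-\tau,-1,\tau)}{u(A)},\qquad f_2(x,\tau)=\frac{H(A,A(1-x),Ax;\,1,-1+\tau,-\tau)}{u(A)}.$$
These split signal 1 and signal 2, respectively. The split is proportional when $\tau=x$.

Fix $x\in[1/\nu,1/2]$ and let $w=1/(\nu k)$. For $i=1,2$, Lemma 7 gives:

* $f_i(x,\tau)\ge1-\varepsilon$ for all real $\tau$, by (b) with $\lambda=1$.
* $f_i(x,x)\le1+\varepsilon$, by (a) with $\lambda=1$.
* $f_i(x,\tau)\le2e$ for $|\tau-x|\le w$, by (a) with $\lambda=1+1/k$.

Markov's inequality gives $|\partial_\tau^2f_i|\le2ek^4/w^2$ for $|\tau-x|\le w$. Taylor's formula at $\tau=x\pm w\sqrt\varepsilon$ then gives $|\partial_\tau f_i(x,x)|\le Ck^5\nu\sqrt\varepsilon$. Hence the polynomial
$$\Psi(x)=1-f_1(x,x)-\tfrac1k\bigl(\partial_\tau f_1+\partial_\tau f_2\bigr)(x,x)$$
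satisfies $|\Psi|\le Ck^4\nu\sqrt\varepsilon$ on $[1/\nu,1/2]$.

At $x=\tau=0$, both $f_i$ evaluate $H$ at $(A,A,0;1,-1,0)$. The two derivatives are taken in the $\delta$-directions $(-1,0,1)$ and $(0,1,-1)$, whose sum is $-(1,-1,0)$. By Euler's identity for homogeneous functions, the derivatives add up to $-kf_1(0,0)$. Therefore $\Psi(0)=1$.

It remains to bound the cost of extrapolating to $0$. By (7),
$$|H(a_1,a_2,a_3;1-\tau,-1,\tau)|\le e^{CL\sqrt\nu}u(A)\qquad\text{for }a_i\in[\eta,1/4],\ \tau\in[0,1].$$
Apply the growth inequality to each variable in turn. This extends the bound to complex $|a_i|\le2A$ and $|\tau|\le2$, at the cost of a factor $e^{Cm\sqrt A+Ck}\le e^{CL\sqrt\nu}$. The same argument applies to $f_2$. By Cauchy's estimate,
$$|\Psi(x)|\le e^{C_2L\sqrt\nu}\qquad(|x|\le1)$$
for some constant $C_2\ge1$.

Let $D=\lceil6C_2L\sqrt\nu\rceil$. The degree-$D$ Taylor polynomial of $\Psi$ equals $1$ at $0$ and is within $e^{-D/2}$ of $\Psi$ on $[0,1/2]$. Applying the growth inequality to it on $[1/\nu,1/2]$ gives
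$$1\le e^{C_3D/\sqrt\nu}\bigl(Ck^4\nu\sqrt\varepsilon+e^{-D/2}\bigr),$$
where $C_3$ does not depend on $\nu_0$.

Choose $\nu_0\ge\max(4,16C_3^2)$. The second term then contributes at most $e^{-D/4}\le1/2$. Since $D/\sqrt\nu\le CL$ and $\nu\le\nu_0k^2$, we obtain (9). This proves Proposition 6 and Theorem 2. ∎

### 4.5 Proof of Theorem 1(c)

Let $U$ be informed truthful on $\mathcal P_{\eta,\gamma}$. We show that its leading coefficient $h$ satisfies (M) with a very small $\varepsilon$.

For an admissible experiment with $\delta\ne0$, put $z_i=\delta_i/p_i$ and $I=\sum_ip_iz_i^2$. By (2),
$$\gamma(P_t(p,\delta))=\min_{i\ne l}\frac{p_ip_l}{p_i+p_l}\cdot\frac{(z_i-z_l)^2}{I}.$$
This depends neither on $t$ nor on the scale of $\delta$. Call the experiment *separated* if this quantity is at least $\gamma$.

*Perturbing to a separated experiment.* Take any admissible $(p,\delta)$, normalized so that $I=1$. Rank the $z_i$ in increasing order, breaking ties arbitrarily. Let $v_i$ be the rank of $z_i$ minus the $p$-mean of the ranks, so that $|v_i|\le n\le1/\eta$. Define
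$$z_i(s)=z_i+sv_i,\qquad\delta_i(s)=p_iz_i(s),\qquad I(s)=\sum_ip_iz_i(s)^2.$$
For $0\le s\le\eta/2$, we have $I(s)\in[1/4,9/4]$, and the $z_i(s)$ are at least $s$ apart. Hence $(p,\delta(s))$ is separated for $s_0\le s\le\eta/2$, where $s_0=\sqrt{5\gamma/\eta}$. This range is nonempty because $\gamma\le\eta^C$.

In particular, every admissible $p$ belongs to a separated experiment. The argument of Section 4.1 therefore produces a polynomial $h\not\equiv0$, homogeneous of degree $k\in[2,2m]$ in $\delta$. At every separated experiment, $h$ is nonnegative and at least as large as at any garbling of it.

*Comparing the perturbations.* For $s,s'\in[0,\eta/2]$, put $\mu=2\eta^{-3/2}|s-s'|$ and
$$F_{ir}=\frac1{1+\mu}\Bigl(\mathbf 1[i=r]+\mu p_r+(s-s')\frac{z_i(s')\,p_rv_r}{I(s')}\Bigr).$$
The rows of $F$ sum to one. Its entries are nonnegative because $|z_i(s')|/I(s')\le2\eta^{-1/2}$. Direct calculation gives $F^\top p=p$ and $(1+\mu)F^\top\delta(s')=\delta(s)$. So
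$$(p,\delta(s))\ \text{ is a garbling of }\ (p,(1+\mu)\delta(s')). \tag{10}$$

Let $\beta=k^3\eta^{-2}\sqrt\gamma$, and suppose first that $\beta$ is below a small constant. Put $s_1=\eta^{3/2}/(2k)$, so that $k^2s_0/s_1=2\sqrt5\,\beta$. Let $\xi(s)=h(p,\delta(s))$, a polynomial of degree at most $k$.

By (10) with $s'=s_0$, we have $0\le\xi\le e\,\xi(s_0)$ on $[s_0,s_1]$. The growth inequality extends this to $|\xi|\le C\xi(s_0)$ on $[0,s_1]$. Markov's inequality then gives
$$h(p,\delta)=\xi(0)\ge(1-C\beta)\,\xi(s_0)\ge0.$$
By (10) with $s=0$ and $s'=s_0$, the value of $h$ at any garbling of $(p,\delta)$ is at most
$$(1+2\eta^{-3/2}s_0)^k\,\xi(s_0)\le(1+C\beta)\,\xi(s_0).$$
So (M) holds with $\varepsilon=C\beta$, and Proposition 6 gives
$$Cm^3\eta^{-2}\sqrt\gamma\ \ge\ \min\{e^{-C(1+m\sqrt\eta)},\ c/\log(2m)\}. \tag{11}$$
If $\beta$ is not small, (11) holds trivially after adjusting $C$.

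Now suppose $\gamma\le\eta^{C_4}$ and $m\le c_4\eta^{-1/2}\log(1/\gamma)$. For $C_4$ large and $c_4$ small, the left side of (11) is at most $\gamma^{1/3}$ and the right side is at least $\gamma^{1/4}$. This is a contradiction. ∎

## 5. Proof of Theorem 3

### 5.1 Upper bound

We use the factorization $|x-y|=|\sqrt x-\sqrt y|\,(\sqrt x+\sqrt y)$, as Jiao, Han and Weissman [10] do when estimating $\ell_1$ distance.

For odd $d$, define
$$V(t)=\frac tZ\int_0^t\frac{T_d(s)^2}{s^2}\,ds,\qquad Z=\int_0^1\frac{T_d(s)^2}{s^2}\,ds.$$
This is an even polynomial of degree $2d$. On $[0,1/d]$ we have $|T_d(s)|=\sin(d\arcsin s)\ge2ds/\pi$, so $Z\ge d/3$. Therefore, for $0<|t|\le1$,
$$0<V(t)\le|t|,\qquad|t|-V(t)\le\frac{|t|}Z\int_{|t|}^1\frac{ds}{s^2}\le\frac3d.$$

For $x,y\in[0,1]$, put $a=(\sqrt x-\sqrt y)/2$ and $b=(\sqrt x+\sqrt y)/2$, and let $\Gamma(x,y)=4V(a)V(b)$. This is a symmetric polynomial of total degree $2d$ in $a^2$ and $b^2$. Since $a^2+b^2=(x+y)/2$ and $a^2b^2=(x-y)^2/16$, it is a polynomial of degree at most $2d$ in $x,y$.

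The polynomial $\Gamma$ vanishes when $x=y$ and is positive otherwise. As $4|ab|=|x-y|$,
$$0\le|x-y|-\Gamma(x,y)\le\frac{12}d(|a|+|b|)\le\frac{12}d\sqrt{x+y}.$$

Let $U(Q)=\frac12\sum_{i,j}\Gamma(Q_{ij},p_iq_j)$. It has degree at most $4d$, vanishes on product laws, and is positive elsewhere. By Cauchy–Schwarz,
$$0\le\mathrm{CA}(Q)-U(Q)\le\frac6d\sum_{i,j}\sqrt{Q_{ij}+p_iq_j}\le\frac{9n}d.$$
Take $d$ to be the least odd integer that is at least $9n/\varepsilon$. ∎

### 5.2 Lower bound

Suppose $U$ has degree at most $m$ and $|U-\mathrm{CA}|\le\varepsilon$ on symmetric laws. By leaving one signal unused, we may assume $n$ is even. In the spirit of moment matching [9, 10], we construct two random laws on which $U$ has the same mean but $\mathrm{CA}$ does not.

For a real symmetric $\frac n2\times\frac n2$ matrix $X$, put
$$Y=X\otimes\begin{pmatrix}1&-1\\-1&1\end{pmatrix},\qquad r=\|Y\|_F,\qquad Q(X)_{ij}=\Bigl(\frac{\cos r}n+Y_{ij}\frac{\sin r}r\Bigr)^2.$$
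The rows and columns of $Y$ sum to zero, so $Q(X)$ is a symmetric probability matrix for every $X$. Using $\|Y\|_1\le nr$,
$$\sum_{i,j}\Bigl|Q(X)_{ij}-\frac1{n^2}-\frac{2Y_{ij}}n\Bigr|\le2\sin^2r+|2r-\sin2r|\le Cr^2.$$
The marginals are therefore within $Cr^2$ of uniform in $\ell_1$, and
$$\mathrm{CA}(Q(X))=\|Y\|_1/n+O(r^2). \tag{12}$$

Fix all but one of the entries of $X$ on or above the diagonal, and call the remaining one $x$. Then $r^2$ equals $4x^2$ or $8x^2$ plus a constant. Both $\cos r$ and $(\sin r)/r$ are entire functions of $r^2$, bounded by $e^{|r|}$. So $U(Q(X))$ is an entire function of $x$ of exponential type at most $6m$, and it is bounded for real $x$. By the Paley–Wiener theorem, its Fourier transform is supported in $[-6m,6m]$.

Fix an even Schwartz probability density $\psi$ whose Fourier transform $\hat\psi$ is nonnegative and supported in $[-1,1]$. For example, normalize the square of the Fourier transform of an even nonnegative smooth bump on $[-\frac12,\frac12]$.

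The functions $\psi_\pm(y)=\psi(y)(1\pm\cos3y)$ are probability densities. The Fourier transform of their difference vanishes on $(-2,2)$. Hence they give the same mean to every bounded function whose Fourier transform is supported in $[-1,1]$.

They give different means to $|y|$. Indeed, $|y|=\frac1\pi\int_{\mathbb R}(1-\cos ty)\,t^{-2}dt$, so
$$\int|y|\,\psi(y)\cos3y\,dy=-\frac1{2\pi}\int\frac{\hat\psi(t-3)+\hat\psi(t+3)}{t^2}\,dt<0.$$

Draw the entries of $6mX$ on or above the diagonal independently, either all from $\psi_+$ or all from $\psi_-$. Switching one entry at a time shows that $U(Q(X))$ has the same mean in both cases. By (12),
$$2\varepsilon\ge c\,\frac nm-C\,\frac{n^2}{m^2}.$$
This remains true with $m$ replaced by any larger number. Replace it by $\max(m,C'n)$ for a large constant $C'$. We obtain $\varepsilon\ge c\min(n/m,1)$, so $m\ge cn/\varepsilon$ for all sufficiently small $\varepsilon$. ∎
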